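\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inc}{in}
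\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\bA}{\bar{\cat A}}
\newcommand{\fp}{^{\mathrm{fp}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\pt}[1]{^{\otimes #1}}
\newcommand{\stars}{\begin{center}*\ *\ *\end{center}}

\begin{document}

\title{Tensor-triangular residues: Ranks and skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a canonical integer-valued rank function to every prime of a locally Schur-finite tensor-triangulated category with a model, in any characteristic. We deduce that the prime is the kernel of an exact functor to finite-dimensional vector spaces over a skew field. This applies to modules over every commutative ring spectrum. An example shows that such residue functors cannot always be made compatible with the tensor product, even in a weak sense.
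\end{abstract}

\maketitle
\tableofcontents

\section*{Foreword}

This article is about the fibre of an object at a point of the tensor-triangular spectrum, and about the dimension of that fibre. We assume the basic vocabulary of tt-geometry and follow the notation of Balmer, Krause and Stevenson~\cite{BKS}. The other ingredient is the modular representation theory of symmetric groups, from which we need a few classical theorems. They are stated where they are used.

\begin{Hyp}\label{hyp:big}
By a \emph{big tt-category} we mean a rigidly-compactly generated tt-category~$\cat T$ which is the homotopy category of a presentably symmetric monoidal stable $\infty$-category. It is \emph{local} if $(0)$ is a prime of~$\cat T^c$. The localization $\cat T_{\cat P}$ at a prime $\cat P\in\Spc(\cat T^c)$ is a local big tt-category.
\end{Hyp}

Section~\ref{se:intro} presents the problem and the results. Section~\ref{se:blocks} contains the main computation, which involves no triangles. The rank is constructed in Section~\ref{se:rank} and the residue functor in Section~\ref{se:residue}. Section~\ref{se:examples} gives examples, including the one which rules out compatibility with the tensor product. A general fact about length categories is proved in Appendix~\ref{app}.

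\section{Introduction to residue skew fields and statement of results}\label{se:intro}

Let $R$ be a commutative local ring with residue field~$\kappa$. The functor $\mathrm H_*(\kappa\otimes^{\mathrm L}_R-)$ on the derived category of~$R$ has three virtues.
\begin{enumerate}[(1)]
\item Its target is completely understood.
\item It sends non-zero perfect complexes to non-zero spaces of finite dimension.
\item It respects the tensor product.
\end{enumerate}
Question~1.3 of~\cite{BKS} asks for a functor with all three virtues on any local big tt-category~$\cat T$. Its target should be a `tt-field'. In particular the target should be \emph{pure-semisimple}, which means that all its objects are coproducts of compact ones.

The substitute constructed in~\cite{BKS} is the homological residue field $\cat T\to\bA$. It respects the tensor product and is conservative on compacts, but it comes with no finiteness statement and no notion of dimension. The classical residue functors behave the other way round. Morava $K$-theories at the prime~$2$ and the $\pi$-points of~\cite{FP} satisfy (1) and~(2), but they need not be symmetric monoidal. This led to the suggestion in~\cite[Remark~1.4]{BKS} that (3) may have to be relaxed.

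We show that (1) and~(2) can always be achieved under a growth condition, and that even a weak form of~(3) cannot be added.

\begin{Def}\label{def:schur}
Let $\cat T$ be local. The ring $\End(\unit)$ is then local~\cite[\S\,4]{Bal10}, and we call the characteristic $p\ge0$ of its residue field the \emph{residue characteristic} of~$\cat T$. An object $x\in\cat T^c$ is \emph{Schur-finite} if, for some~$n$, an element of $\bbZ[\gS_n]\smallsetminus p\bbZ[\gS_n]$ acts by zero on~$x\pt n$. A big tt-category~$\cat T$ is \emph{locally Schur-finite} if all compact objects of all the $\cat T_{\cat P}$ are Schur-finite.
\end{Def}

This condition holds for modules over \emph{any} commutative ring spectrum. It also holds for modules over commutative ring $G$-spectra with $G$ finite, for quasi-compact and quasi-separated schemes, and for stable categories of finite group schemes. See Example~\ref{exa:schur}. No noetherian hypothesis is involved.

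Given a skew field~$D$ and an automorphism~$\sigma$ of~$D$, let $\cat F(D,\sigma)$ be the category of $D$-vector spaces, with suspension the twist by~$\sigma$ and with the long exact sequences as exact triangles. It is the derived category of the graded skew field $D[t^{\pm1};\sigma]$, where $t$ has degree one. Its compact objects are the finite-dimensional spaces.

\begin{Thm}\label{thm:main}
Let $\cat T$ be a locally Schur-finite big tt-category and $\cat P\in\Spc(\cat T^c)$. There exist a skew field~$D$ and a coproduct-preserving exact functor
\[
F\colon\cat T\longrightarrow\cat F(D,\sigma)
\]
which preserves compact objects and satisfies $\cat P=\{\,x\in\cat T^c\mid F(x)=0\,\}$.
\end{Thm}

\begin{proof}
Compose the localization $\cat T\to\cat T_{\cat P}$ with the functor of Theorem~\ref{thm:residue}.
\end{proof}

The skew field depends on choices, but the dimension of the fibre is canonical. Our functor satisfies $\dim_DF(x)=2\rk_{\cat P}(x)$ for the following invariant.

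\begin{Thm}\label{thm:rank}
There are functions $\rk_{\cat P}\colon\cat T^c\to\bbN$, defined for all locally Schur-finite big tt-categories~$\cat T$ and all $\cat P\in\Spc(\cat T^c)$, with the following properties.
\begin{enumerate}[\rm(a)]
\item We have $\rk_{\cat P}(x)=0$ if and only if $x\in\cat P$. Invertible objects have rank one.
\item We have $\rk_{\cat P}(\Sigma x)=\rk_{\cat P}(x)$ and $\rk_{\cat P}(x\oplus y)=\rk_{\cat P}(x)+\rk_{\cat P}(y)$. For every exact triangle $x\to z\to y\to\Sigma x$ we have $\rk_{\cat P}(z)\le\rk_{\cat P}(x)+\rk_{\cat P}(y)$.
\item For every tt-functor $G\colon\cat T^c\to\cat S^c$ between such categories and every prime~$\cat Q$ of~$\cat S^c$, we have $\rk_{\cat Q}(Gx)=\rk_{G^{-1}\cat Q}(x)$.
\item The rank can only increase under specialization: $\rk_{\cat P}\ge\rk_{\cat Q}$ if $\cat P\subseteq\cat Q$.
\item For a perfect complex over a commutative ring, the rank at~$\mathfrak p$ is the total dimension of $\mathrm H_*(\kappa(\mathfrak p)\otimes^{\mathrm L}x)$. For a finite spectrum, the rank at the kernel of~$K(n)$ is the dimension of~$K(n)_*(x)$ over~$K(n)_*$.
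\end{enumerate}
\end{Thm}

\begin{proof}
The rank is that of Construction~\ref{cons:rank}, computed in~$\cat T_{\cat P}$. Parts (a) and~(b) are Theorem~\ref{thm:rank-local}, parts (c) and~(d) are Proposition~\ref{prop:natural}, and (e) is Example~\ref{exa:classical}.
\end{proof}

In residue characteristic~$p>0$ the definition is as follows. A $p$-block of~$\gS_n$ is labelled by a content $c=(c_i)_{i\in\Fp}$, where $c_i$ counts the boxes of residue~$i$ in any partition belonging to the block. Consider the blocks, for all~$n$, which act non-trivially on~$x\pt n$. Then
\[
\rk(x)=\max\,(c_0-c_1)-\min\,(c_0-c_1),
\]
where $c$ runs over those blocks. The main work is to prove that this number is finite and additive.

Here is a consequence whose statement mentions neither ranks nor functors.

\begin{Cor}\label{cor:semilocal}
Let $\cat T$ be a local big tt-category whose compact objects are Schur-finite. Then every $x\in\cat T^c$ has a semilocal endomorphism ring, and $x\oplus y\simeq x\oplus z$ implies $y\simeq z$ in~$\cat T^c$.
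\end{Cor}

\begin{proof}
Take $F$ as in Theorem~\ref{thm:residue}. Looking at cones, we see that the homomorphism $\End(x)\to\End_D(Fx)$ reflects units. A ring with such a homomorphism to a semisimple artinian ring is semilocal~\cite{CD}. Modules with semilocal endomorphism ring cancel from direct sums~\cite{Evans}, and we apply this after the functor $\Hom(x\oplus y\oplus z,-)$.
\end{proof}

\stars

Our second result explains why the tensor product is absent from Theorem~\ref{thm:main}. Call an exact functor~$F$ on~$\cat T^c$ \emph{weakly multiplicative} if $F(f)=0$ implies $F(z\otimes f)=0$, for all morphisms~$f$ and objects~$z$ of~$\cat T^c$. Monoidal functors have this property, symmetric or not. So do $\cat T^c$-linear functors to categories on which $\cat T^c$ acts.

\begin{Thm}\label{thm:sharp}
For every prime number~$p$ there are a commutative $\mathrm H\Fp$-algebra~$R$ and a prime~$\cat P$ of perfect $R$-modules such that the localization~$\cat T$ of the category of $R$-modules at~$\cat P$ has the following properties.
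\begin{enumerate}[\rm(a)]
\item The unit of the homological residue field of~$\cat T$ is not a noetherian object.
\item There is no conservative, weakly multiplicative exact functor $\cat T^c\to\cat F^c$ with $\cat F$ a pure-semisimple compactly generated triangulated category.
\end{enumerate}
\end{Thm}

\begin{proof}
See Construction~\ref{cons:example}, Proposition~\ref{prop:not-noeth} and Corollary~\ref{cor:no-functor}.
\end{proof}

\begin{Rem}[Earlier work]
Over~$\bbQ$, Schur-finiteness is the hypothesis of Deligne's theorem~\cite{Del}. Mathew~\cite{Mat} constructed residue fields for a class of rational ring spectra, and Hyslop~\cite{Hys} proved a nilpotence theorem for rational Schur-finite tt-categories. The substance of the present article is in positive residue characteristic, which includes all positive chromatic heights. Barthel, Hyslop and Ramzi~\cite{BHR} realize primes by functors to `pointlike' tt-categories without a growth hypothesis. In that generality finite-dimensional fibres cannot exist; see Example~\ref{exa:ultra}.

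Property~(b) of Theorem~\ref{thm:rank} says that $\rk_{\cat P}$ is a rank function in the sense of Chuang and Lazarev~\cite{CL}. Such functions, their kernels and their relatives are studied in~\cite{Kra16,CGMZ,BWZ}. The passage from rank functions to skew fields goes back to Cohn and Schofield~\cite{Sch}. The idea of studying an object through the modular representations which occur in its tensor powers is taken from~\cite{CEO,Cou}.
\end{Rem}

\begin{Rem}
We do not know whether $D$ can always be chosen commutative. Nor do we claim that $F$ lifts to a functor of $\infty$-categories.
\end{Rem}

\section{Blocks, antisymmetrizers and direct sums}\label{se:blocks}

\begin{Hyp}\label{hyp:integral}
In this section $p$ is a prime number and $\cat C$ is a non-zero $\Fp$-linear additive rigid symmetric monoidal category in which $f\otimes g\ne0$ for all non-zero morphisms $f$ and~$g$. An object $x\in\cat C$ is \emph{Schur-finite} if the homomorphism $\Fp[\gS_r]\to\End(x\pt r)$ is not injective for some~$r$.
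\end{Hyp}

\begin{Not}\label{not:blocks}
Our reference for symmetric groups is~\cite{Kle}. The Jucys--Murphy elements $L_j=\sum_{i<j}(i\,j)$ of $\Fp[\gS_n]$ commute and have eigenvalues in~$\Fp$. Let $c\in\bbN^{\Fp}$ have size $|c|=\sum c_i=n$. We write $e_c\in\Fp[\gS_n]$ for the projector onto the sum of those simultaneous generalized eigenspaces of $L_1,\dots,L_n$ in which each $i\in\Fp$ occurs $c_i$ times. It is central. It is non-zero exactly when $c$ is the residue content of a partition. The non-zero $e_c$ are the block idempotents, and they lift to central idempotents of $\bbZ_{(p)}[\gS_n]$.

Put $\delta=(1,\dots,1)$ and $\Lambda=\bbZ^{\Fp}/\bbZ\delta$. Let $\tau$ be the rotation $(\tau c)_{i+1}=c_i$. For $x\in\cat C$ we set
\[
\Omega(x)=\{\,[c]\in\Lambda\mid e_c\text{ is non-zero on }x\pt{|c|}\,\}.
\]
The case $c=0$ is included, so that $0\in\Omega(x)$.
\end{Not}

\begin{Lem}\label{lem:finite}
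An object $x\in\cat C$ is Schur-finite if and only if $\Omega(x)$ is finite.
\end{Lem}

\begin{proof}
The contents of the infinitely many $p$-cores are distinct in~$\Lambda$. So if $\Omega(x)$ is finite, some block idempotent acts by zero.

Conversely, let $0\ne\varphi\in\Fp[\gS_r]$ act by zero on~$x\pt r$. Suppose that $e_c$ is non-zero on~$x\pt n$, and choose a non-zero finite-dimensional $\gS_n$-submodule $M$ of $e_c\End(x\pt n)$. Put
\[
h_i=\delta_{i,0}+c_{i-1}+c_{i+1}-2c_i\qquad(i\in\Fp),
\]
where $\delta_{i,0}$ is the Kronecker symbol. We use two standard facts, for which scalars may be extended to~$\overline{\mathbb F}_p$.
\begin{enumerate}[(i)]
\item The functors of $i$-restriction and $i$-induction define an integrable action of $\mathfrak{sl}_2$ on the sum of the rational Grothendieck groups of the~$\Fp[\gS_n]$. The raising operator is $i$-restriction, and the block~$c$ has weight~$h_i$. See~\cite[Ch.\,8--9]{Kle}.
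\item The degenerate affine Hecke algebra of rank~$r$ has a unique simple module on which all polynomial generators have the single eigenvalue~$i$. It is free of rank one over the group algebra of~$\gS_r$. This is Kato's theorem~\cite[\S\,4.3]{Kle}.
\end{enumerate}
Suppose $h_i\le-r$. By~(i), the $r$-fold $i$-restriction of~$M$ is non-zero. This is the subspace of~$M$ on which $L_{n-r+1},\dots,L_n$ all have generalized eigenvalue~$i$. By~(ii), the group algebra of the permutations of the last $r$ letters acts faithfully on it. This contradicts the existence of~$\varphi$.

Hence $h_i>-r$ for all~$i$. As $\sum h_i=1$, there are finitely many possible vectors~$(h_i)$. Such a vector determines $c$ modulo~$\delta$.
\end{proof}

Write $a_n=\sum_{s\in\gS_n}\mathrm{sgn}(s)\,s$ for the antisymmetrizer. The next lemma is essentially known: the corresponding fact about ideals of $\Fp[\gS_\infty]$ comes from the theory of polynomial identities (Razmyslov, Kemer). See also~\cite[\S\,4]{CEO}, where the number~$d$ is called the alternating dimension. We include a proof in our setting.

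\begin{Lem}\label{lem:alt}
If $x$ is Schur-finite, there is a $d\ge0$ such that $a_d\ne0$ on~$x\pt d$ and $a_{d+1}=0$ on~$x\pt{(d+1)}$.
\end{Lem}

\begin{proof}
Let $0\ne\varphi\in\Fp[\gS_r]$ act by zero on~$x\pt r$. Consider the partition
\[
\lambda=(p^r-1,\,p^{r-1}-1,\,\dots,\,p-1)
\]
and let $N=|\lambda|$. Since $a_0=\id_{\unit}\ne0$, it suffices to show that $a_N=0$ on~$x\pt N$.

Suppose not. Then the sum of all permutations acts non-trivially on the module $M=\End(x\pt N)\otimes\mathrm{sgn}$. That sum spans the socle of the projective cover $P=\Fp[\gS_N]\varepsilon$ of the trivial module. So $P$ embeds in~$M$.

The Specht module $S^\lambda$ has a trivial submodule if each $\lambda_i$ is congruent to~$-1$ modulo the least power of~$p$ exceeding~$\lambda_{i+1}$; see~\cite[Theorem~24.4]{Jam}. Our $\lambda$ satisfies this. By~\cite{Mur}, the group algebra has a filtration by two-sided ideals with quotients $S^\mu\otimes S^\mu$, one for each partition~$\mu$ of~$N$. Multiplying it on the right by~$\varepsilon$, we find that $S^\lambda$ is a subquotient of~$P$, hence of~$M$.

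The $r$ rows of~$\lambda$ have distinct lengths. Take a standard tableau with the $r$ largest entries at the ends of the rows. Permuting these entries gives $r!$ standard tableaux, whose polytabloids are linearly independent. Thus $\Fp[\gS_r]$, acting on the last $r$ letters, is faithful on~$S^\lambda$. But the sign twist of~$\varphi$ annihilates~$M$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:shift}
Let $x$ and $d$ be as in Lemma~\ref{lem:alt}. Let $\gamma\in\bbN^{\Fp}$ be the content of the sequence $0,-1,\dots,1-d$.
\begin{enumerate}[\rm(a)]
\item The categorical dimension of~$x$ is $d\cdot\id_{\unit}$.
\item The map $[c]\mapsto[\gamma+\tau c]$ permutes~$\Omega(x)$.
\item If $p$ divides~$N$ and $\tilde c=c+(Nd/p)\,\delta$, then $e_{\tilde c}\circ(a_d\pt N\otimes\id)=a_d\pt N\otimes e_c$ as endomorphisms of $x\pt{(Nd+|c|)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $a_{d+1}=(1-L_{d+1})\,a_d$, we have $L_{d+1}(a_d\otimes\id_x)=a_d\otimes\id_x$. The partial trace over the last factor gives $d\cdot a_d=\dim(x)\otimes a_d$. Hypothesis~\ref{hyp:integral} then yields~(a).

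Let $v=a_d\otimes\id$ on $x\pt d\otimes x\pt n$. We have $L_jv=(1-j)v$ for $j\le d$. The relation above, applied to the positions $1,\dots,d,d+j$, gives $L_{d+j}v=a_d\otimes(L_j+1)$. Hence
\[
e_{\gamma+\tau c}\circ v=a_d\otimes e_c
\]
for every $c$ of size~$n$. The right-hand side is non-zero whenever $e_c$ is non-zero on~$x\pt n$. So the map in~(b) preserves~$\Omega(x)$. The $p$-th iterate of $c\mapsto\gamma+\tau c$ is $c\mapsto c+d\delta$. This proves (b) and, by iteration,~(c).
\end{proof}

\stars

We now compute $\Omega$ on direct sums. The argument imitates the theory of highest weight vectors for a parabolic subalgebra of $\mathfrak{gl}(x\oplus y)$.

\begin{Cons}\label{cons:primitive}
Let $x$ be Schur-finite, with $d$ as in Lemma~\ref{lem:alt}. Let $y$ be arbitrary and put $z=x\oplus y$. Let $z\pt n_b$ be the sum of those words in $z\pt n$ which contain the letter~$y$ exactly $b$ times. With $a=n-b$, let
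\[
\pi\colon z\pt n\to x\pt a\otimes y\pt b
\]
be the projection. For $u\colon w\to z\pt n$, introduce an extra tensor factor in position~$0$ and set
\[
\partial u=(\pr_y\otimes\id)\circ\sum_{i=1}^n(0\,i)\circ(\inc_x\otimes u)\ \colon\ x\otimes w\longrightarrow y\otimes z\pt n.
\]
If $u$ factors through $z\pt n_b$ then $\partial u$ factors through $y\otimes z\pt n_{b-1}$. We call $u$ \emph{primitive of degree~$b$} if it factors through $z\pt n_b$ and $\partial u=0$.

Since $\sum_i(0\,i)$ commutes with~$\gS_n$, we have $\partial(su)=(\id\otimes s)\,\partial u$ for all $s\in\Fp[\gS_n]$. So the primitive morphisms $w\to z\pt n$ of degree~$b$ form an $\gS_n$-module. Splitting the sum over~$i$ in two shows that a tensor product of primitive morphisms is primitive.
\end{Cons}

\begin{Lem}\label{lem:garnir}
Let $u\colon w\to z\pt n$ be primitive of degree~$b$, and let $c,c',c''$ have sizes $n,a,b$. Then
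\[
(e_{c'}\otimes e_{c''})\,\pi\,e_c\,u=
\begin{cases}
(e_{c'}\otimes e_{c''})\,\pi\,u&\text{if }c=c'+\tau^{-d}c'',\\
0&\text{otherwise.}
\end{cases}
\]
\end{Lem}

\begin{proof}
Fix $m>a$. The morphism $(\pr_x\otimes\pi)\circ(0\,m)$ factors through $\pr_y\otimes\id$. Hence $\partial u=0$ implies
\[
\sum_{i=1}^n\ (\pr_x\otimes\pi)\circ(0\,m)(0\,i)\circ(\inc_x\otimes u)=0.
\]
The term $i=m$ is $\id_x\otimes\pi u$. For $i\ne m$ we have $(0\,m)(0\,i)=(0\,i)(i\,m)$. If $i>a$ this term vanishes, because the extra factor~$x$ is moved to a position which $\pi$ projects to~$y$. If $i\le a$ the term is $(0\,i)\circ(\id_x\otimes\pi\,(i\,m)\,u)$. We take the partial trace over the factor~$x$ in position~$0$ and use Lemma~\ref{lem:shift}\,(a). This gives the Garnir-type relation
\[
d\cdot\pi u+\sum_{i\le a}\pi\,(i\,m)\,u=0.
\]
Consequently, for all primitive~$u$ of degree~$b$,
\[
\pi L_ju=(L_j\otimes\id)\,\pi u\quad(j\le a),\qquad
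\pi L_{a+j}u=(\id\otimes(L_j-d))\,\pi u\quad(j\le b).
\]
So $u\mapsto\pi u$ intertwines two commuting families of operators, and it respects their generalized eigenspaces. This is the claim.
\end{proof}

\begin{Thm}\label{thm:sum}
For $x$, $y$ and $d$ as in Construction~\ref{cons:primitive}, we have
\[
\Omega(x\oplus y)=\Omega(x)+\tau^{-d}\,\Omega(y),
\]
where the right-hand side is the set of all sums in~$\Lambda$.
\end{Thm}

\begin{proof}
Suppose that $e_c$ is non-zero on~$z\pt n$. Let $b$ be minimal such that its restriction $u\colon z\pt n_b\to z\pt n$ is non-zero. Then $\partial u$ factors through the action of $e_c$ on $y\otimes z\pt n_{b-1}$, so $u$ is primitive. The morphisms $\pi s$, for $s\in\gS_n$, are jointly monic on~$z\pt n_b$. We also have $\pi su=\pi us$, because $e_c$ is central. Hence $\pi u\ne0$, and we may choose $c'$ and $c''$ with $(e_{c'}\otimes e_{c''})\pi u\ne0$. Then $[c']\in\Omega(x)$ and $[c'']\in\Omega(y)$. As $e_cu=u$, Lemma~\ref{lem:garnir} gives $c=c'+\tau^{-d}c''$.

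Conversely, suppose that $e_{c'}$ is non-zero on~$x\pt m$ and that $e_{c''}$ is non-zero on~$y\pt b$. Every morphism which factors through a tensor power of~$x$ is primitive of degree zero. Moreover the restriction
\[
v\colon x\pt d\otimes y\longrightarrow z\pt{(d+1)}
\]
of $a_{d+1}$ is primitive of degree one, because $a_{d+1}$ vanishes on~$x\pt{(d+1)}$. Its component in $x\pt d\otimes y$ is $a_d\otimes\id_y$. Choose a multiple $N\ge b$ of~$p$ and form the primitive morphism
\[
v\pt b\otimes a_d\pt{(N-b)}\otimes\id_{x\pt m}.
\]
After permuting the factors of source and target, we obtain a primitive morphism~$u$ of degree~$b$ with
\[
\pi u=a_d\pt N\otimes\id_{x\pt m}\otimes\id_{y\pt b}.
\]
Put $\tilde c=c'+(Nd/p)\,\delta$. By Lemma~\ref{lem:shift}\,(c) and Hypothesis~\ref{hyp:integral},
\[
(e_{\tilde c}\otimes e_{c''})\,\pi u=a_d\pt N\otimes e_{c'}\otimes e_{c''}\ne0.
\]
Lemma~\ref{lem:garnir} now shows that $e_cu\ne0$ for $c=\tilde c+\tau^{-d}c''$. Finally $[\tilde c]=[c']$ in~$\Lambda$.
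\end{proof}

\begin{Cor}\label{cor:width}
For $x$ Schur-finite, the integer
\[
\mathrm w(x)=\max_{[c]\in\Omega(x)}(c_i-c_{i+1})-\min_{[c]\in\Omega(x)}(c_i-c_{i+1})
\]
does not depend on $i\in\Fp$. If $x$ and $y$ are Schur-finite then so is $x\oplus y$, and $\mathrm w(x\oplus y)=\mathrm w(x)+\mathrm w(y)$.
\end{Cor}

\begin{proof}
The set $\Omega(x)$ is finite by Lemma~\ref{lem:finite}, and $\tau\Omega(x)$ is a translate of it by Lemma~\ref{lem:shift}\,(b). This gives the first claim. The rest follows from Theorem~\ref{thm:sum}, since the maximum and the minimum of a linear form are additive under sums of finite sets.
\end{proof}

\section{Constructing the rank}\label{se:rank}

In this section $\cat T$ is a local big tt-category of residue characteristic~$p\ge0$. Thus $\cat T$ is linear over~$\bbZ_{(p)}$, which means~$\bbQ$ when $p=0$.

\begin{Lem}\label{lem:quotient}
Suppose $p>0$. There is a $\otimes$-ideal of morphisms $\cat J$ in~$\cat T^c$ which contains no non-zero idempotent and such that $\cat C=\cat T^c/\cat J$ satisfies Hypothesis~\ref{hyp:integral}.
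\end{Lem}

\begin{proof}
If $\id_x$ is divisible by~$p$ then $x\otimes\cone(p\cdot\id_{\unit})=0$, so $x=0$ because $\cat T$ is local. By Zorn's lemma there is a $\otimes$-ideal $\cat J$ containing all multiples of~$p$ and maximal among those which contain no identity of a non-zero object. Since idempotents split, $\cat J$ contains no non-zero idempotent.

Let $f,g\notin\cat J$. By maximality there are non-zero $x$ and~$y$ with $\id_x\in\cat J+(f)$ and $\id_y\in\cat J+(g)$. Then $\id_{x\otimes y}\in\cat J+(f\otimes g)$ and $x\otimes y\ne0$. Hence $f\otimes g\notin\cat J$.
\end{proof}

\begin{Cons}\label{cons:rank}
Let $x\in\cat T^c$.

If $p>0$, define $\Omega(x)\subseteq\Lambda$ as in Notation~\ref{not:blocks}, using the block idempotents of $\bbZ_{(p)}[\gS_n]$. By Lemma~\ref{lem:quotient}, this set is the same for~$x$ and for its image in~$\cat C$. By Lemma~\ref{lem:finite}, it is finite if and only if $x$ is Schur-finite in the sense of Definition~\ref{def:schur}. (For `only if', clear the denominators of a block idempotent which acts by zero.) In that case we set
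\[
\rk(x)=\mathrm w(x).
\]

If $p=0$, let $\Omega(x)$ be the set of partitions~$\lambda$ whose Schur functor $S_\lambda(x)$ is non-zero. It is closed under passing to subdiagrams~\cite[\S\,1]{Del}. Let $m(x)$ be the supremum of those~$r$ such that the rectangle $(N^r)$, with $r$ rows of length~$N$, lies in~$\Omega(x)$ for all~$N$. It is finite if and only if $x$ is Schur-finite. In that case we set
\[
\rk(x)=m(x)+m(\Sigma x).
\]
Here $\Omega(\Sigma x)$ consists of the transposes of the partitions in~$\Omega(x)$.

In both cases, if $\Omega(x)\subseteq\Omega(y)$ and $y$ is Schur-finite, then $x$ is Schur-finite and $\rk(x)\le\rk(y)$.
\end{Cons}

\begin{Lem}\label{lem:triangle}
For every exact triangle $x\to z\to y\to\Sigma x$ in~$\cat T^c$ we have $\Omega(z)\subseteq\Omega(x\oplus y)$.
\end{Lem}

\begin{proof}
View $x\to z$ as a two-step filtered object in the underlying $\infty$-category. For the Day convolution on filtered objects, the underlying object and the associated graded are symmetric monoidal functors~\cite{GP}. So $z\pt n$ has an $\gS_n$-equivariant filtration $0=Z_{-1}\to Z_0\to\dots\to Z_n=z\pt n$ whose associated graded is $(x\oplus y)\pt n$.

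Let $e\in\bbZ_{(p)}[\gS_n]$ be an idempotent which vanishes on $(x\oplus y)\pt n$. If $e$ vanishes on~$Z_{j-1}$, then the equivariant cofibre sequence $Z_{j-1}\to Z_j\to Z_j/Z_{j-1}$ shows that $e=e^2$ vanishes on~$Z_j$. By induction $e$ vanishes on~$z\pt n$.
\end{proof}

\begin{Thm}\label{thm:rank-local}
The Schur-finite objects form a thick subcategory of~$\cat T^c$ which contains the invertible objects. On this subcategory, $\rk$ is invariant under suspension, additive on direct sums and subadditive on exact triangles. It vanishes only on the zero object and equals one on invertible objects.
\end{Thm}

\begin{proof}
Suppose $p>0$. Direct sums are treated by Corollary~\ref{cor:width}. Suspension twists the action of $\gS_n$ by the sign, which replaces $L_j$ by~$-L_j$. It therefore replaces $c_0-c_1$ by $c_0-c_{-1}$, and Corollary~\ref{cor:width} gives $\rk(\Sigma x)=\rk(x)$. If $x\ne0$, the powers $x\pt0$ and $x\pt1$ give the values $0$ and~$1$ of $c_0-c_1$, so $\rk(x)\ge1$. For $x=\unit$ only the contents of one-row partitions occur, and these give no other values. So $\rk(\unit)=1$.

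Suppose $p=0$. Invariance under suspension and $\rk(\unit)=1$ are clear. If $x\ne0$ then all $x\pt n$ are non-zero, so $\Omega(x)$ contains arbitrarily long rows or arbitrarily long columns. Thus $\rk(x)\ge1$. For direct sums, the Littlewood--Richardson rule gives
\[
S_{(N^t)}(x\oplus y)\simeq\bigoplus_{\mu\subseteq(N^t)}S_\mu(x)\otimes S_{\mu^\circ}(y),
\qquad\text{where }\mu^\circ_j=N-\mu_{t+1-j}.
\]
Let $m=m(x)$ and $m'=m(y)$ be finite. For $t=m+m'$, the summand $\mu=(N^m)$ is non-zero because $\cat T$ is local. For $t=m+m'+1$ we have $\mu_{m+1}+\mu^\circ_{m'+1}=N$, so all summands vanish when $N$ is large. Hence $m(x\oplus y)=m+m'$, and $\rk$ is additive.

Now let $p$ be arbitrary. A direct summand~$x$ of~$y$ has $\Omega(x)\subseteq\Omega(y)$, and exact triangles are treated by Lemma~\ref{lem:triangle}. If $u$ is invertible, the symmetry of $u\otimes u$ is a scalar of square one. It equals $\pm1$ in~$\cat C$ if $p>0$, and in the local $\bbQ$-algebra $\End(\unit)$ if $p=0$. So $\Omega(u)$ is $\Omega(\unit)$ or $\Omega(\Sigma\unit)$.
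\end{proof}

For $\cat T$ not necessarily local and $x\in\cat T^c$, we write $\Omega_{\cat P}(x)$ and $\rk_{\cat P}(x)$ for the invariants of the image of~$x$ in~$\cat T_{\cat P}$.

\begin{Prop}\label{prop:natural}
Let $\cat T$ and $\cat S$ be big tt-categories, not necessarily local, and let $x\in\cat T^c$.
\begin{enumerate}[\rm(a)]
\item Let $G\colon\cat T^c\to\cat S^c$ be a tt-functor, $\cat Q\in\Spc(\cat S^c)$ and $\cat P=G^{-1}\cat Q$. Then $x$ is Schur-finite at~$\cat P$ if and only if $Gx$ is Schur-finite at~$\cat Q$. In that case $\rk_{\cat P}(x)=\rk_{\cat Q}(Gx)$.
\item If $\cat P\subseteq\cat Q$ in $\Spc(\cat T^c)$ and $x$ is Schur-finite at~$\cat P$, then $x$ is Schur-finite at~$\cat Q$ and $\rk_{\cat P}(x)\ge\rk_{\cat Q}(x)$.
\end{enumerate}
\end{Prop}

\begin{proof}
In~(a), the induced tt-functor $\cat T^c_{\cat P}\to\cat S^c_{\cat Q}$ is conservative. So the residue characteristics agree and $\Omega_{\cat P}(x)=\Omega_{\cat Q}(Gx)$.

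In~(b), the category $\cat T_{\cat Q}$ is a localization of~$\cat T_{\cat P}$, so $x$ remains Schur-finite. If the residue characteristics agree then $\Omega_{\cat Q}(x)\subseteq\Omega_{\cat P}(x)$ and we are done. Otherwise they are $p>0$ at~$\cat P$ and zero at~$\cat Q$. Let $m=m(x)$ and $n=m(\Sigma x)$, computed at~$\cat Q$. The non-zero object $S_{(N^m)}(x)\otimes S_{(n^N)}(x)$ is a sum of objects $S_\lambda(x)$ with $\lambda$ containing both rectangles. Hence $\Omega_{\cat Q}(x)$ contains every $\mu$ with $\mu_{m+1}\le n$. These partitions form the set $\Omega_{\cat Q}(w)$ for $w=\unit^{\oplus m}\oplus(\Sigma\unit)^{\oplus n}$; see~\cite[\S\,1]{Del}.

The image of a block idempotent on a tensor power of~$w$ is a sum of suspensions of~$\unit$. If it is non-zero at~$\cat P$ then it is non-zero at~$\cat Q$, and so the block contains a partition from~$\Omega_{\cat Q}(x)$. Thus $\Omega_{\cat P}(w)\subseteq\Omega_{\cat P}(x)$ and $\rk_{\cat P}(x)\ge\rk_{\cat P}(w)=m+n$.
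\end{proof}

\section{From abelian residues to skew fields}\label{se:residue}

\begin{Hyp}\label{hyp:local}
In this section $\cat T$ is a local big tt-category of residue characteristic~$p\ge0$, all of whose compact objects are Schur-finite.
\end{Hyp}

\begin{Not}
We recall the setting of~\cite[\S\S\,2,\,4]{BKS}. Let $\cat A$ be the category of $\cat T^c$-modules and $X\mapsto\hat X$ the restricted Yoneda functor. Every object of the abelian category $\cat A\fp$ of finitely presented modules is $\im(\hat f)$ for a morphism $f$ of~$\cat T^c$. A Serre $\otimes$-ideal of~$\cat A\fp$ is \emph{$\cat T^c$-maximal} if it is maximal among those containing no non-zero~$\hat x$ with $x\in\cat T^c$. Such ideals~$\cat B$ exist by Zorn's lemma, and they are maximal among all proper Serre $\otimes$-ideals.

The associated \emph{homological residue field}~$\bA$ is the quotient of~$\cat A$ by the localizing subcategory generated by~$\cat B$, and $\bA\fp=\cat A\fp/\cat B$. The functor $\cat T\to\bA$, $X\mapsto\bar X$, is homological, symmetric monoidal and conservative on~$\cat T^c$. All $\hat X$ and $\bar X$ are flat.
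\end{Not}

\begin{Cons}\label{cons:ell}
Rank functions on a small triangulated category correspond bijectively to suspension-invariant non-negative additive functions on its finitely presented modules~\cite{CGMZ}. We apply this to Theorem~\ref{thm:rank-local}, with a factor of two to avoid denominators. The result is a well-defined function $\ell\colon\cat A\fp\to\bbN$, additive on short exact sequences and invariant under suspension, such that
\[
\ell(\im\hat f)=\rk(x)+\rk(y)-\rk(\cone f)
\]
for every $f\colon x\to y$ in~$\cat T^c$. In particular $\ell(\hat x)=2\rk(x)$.
\end{Cons}

\begin{Prop}\label{prop:B}
The function $\ell$ vanishes on every $\cat T^c$-maximal ideal~$\cat B$. Consequently there is only one such ideal, namely
\[
\cat B=\{\,M\in\cat A\fp\mid\ell(\hat z\otimes M)=0\text{ for all }z\in\cat T^c\,\}.
\]
\end{Prop}

\begin{proof}
Let $f\colon x\to y$ in $\cat T^c$ satisfy $\im(\hat f)\in\cat B$, that is, $\bar f=0$. Put $w=\cone(f)$. Then $0\to\bar y\to\bar w\to\overline{\Sigma x}\to0$ is an exact sequence of flat objects of~$\bA$. So $\bar w\pt n$ has an $\gS_n$-equivariant filtration by subobjects with associated graded $(\bar y\oplus\overline{\Sigma x})\pt n$. An idempotent vanishes on the former if and only if it vanishes on the latter. By conservativity, $\Omega(w)=\Omega(y\oplus\Sigma x)$. Hence $\rk(w)=\rk(x)+\rk(y)$ and $\ell(\im\hat f)=0$.

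The right-hand side of the formula is a Serre subcategory because the $\hat z$ are flat. It is a $\otimes$-ideal because every finitely presented module is a quotient of some~$\hat z$. It contains~$\cat B$ and it contains no non-zero~$\hat x$. So it equals~$\cat B$.
\end{proof}

\begin{Rem}
The uniqueness of~$\cat B$ is the `nerves of steel' property at the closed point. It fails in general~\cite{BHR}. It was proved for rational Schur-finite categories in~\cite{Hys}, and an integral version is the subject of~\cite{ISF}. We claim no priority for it.
\end{Rem}

\begin{Lem}\label{lem:p}
We have $p\cdot\id_M=0$ for every $M\in\bA$.
\end{Lem}

\begin{proof}
We may assume $p>0$ and $M=\bar\unit$. Hypothesis~\ref{hyp:big} provides a coproduct-preserving tt-functor $\SH\to\cat T$. The preimage of a maximal Serre $\otimes$-ideal under such a functor is maximal~\cite[\S\,5]{Bal20a}. The maximal Serre $\otimes$-ideals for finite spectra are the kernels of the Morava $K$-theories, including rational and mod~$q$ homology~\cite{Bal20b,BC}. Since $p$ is not invertible on~$\bar\unit$, the theory which corresponds to~$\cat B$ has characteristic~$p$. So it annihilates $p\cdot\id_{\unit}$.
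\end{proof}

\begin{Thm}\label{thm:residue}
Under Hypothesis~\ref{hyp:local}, there are a skew field~$D$ of characteristic~$p$, an automorphism~$\sigma$ of~$D$ and a coproduct-preserving exact functor $F\colon\cat T\to\cat F(D,\sigma)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item For all $x\in\cat T^c$ we have $\dim_DF(x)=2\rk(x)$. In particular $F$ preserves compact objects and is conservative on them.
\item A morphism $f$ of~$\cat T^c$ vanishes in the homological residue field if and only if $F(z\otimes f)=0$ for all $z\in\cat T^c$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\cat L$ be the quotient of~$\cat A\fp$ by the Serre subcategory on which $\ell$ vanishes. Both $\ell$ and the suspension descend to~$\cat L$, and $\ell$ is positive on its non-zero objects. By Proposition~\ref{prop:B}, the category $\cat L$ is a quotient of~$\bA\fp$. By Lemma~\ref{lem:p} it is linear over the prime field of characteristic~$p$.

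Proposition~\ref{prop:schofield} now gives an exact functor $\Phi$ from $\cat A\fp$ to finite-dimensional $D$-vector spaces, with $\dim_D\Phi(M)=\ell(M)$, which takes the suspension to the twist by an automorphism~$\sigma$. On ind-completions, $\Phi$ extends to an exact colimit-preserving functor from $\cat A$ to all $D$-vector spaces. Put $F(X)=\Phi(\hat X)$. This functor is homological, preserves coproducts and commutes with suspension. Hence it is an exact functor to $\cat F(D,\sigma)$.

Part~(a) is the formula $\ell(\hat x)=2\rk(x)$. Part~(b) is Proposition~\ref{prop:B}, since the image of $F(z\otimes f)$ has dimension $\ell(\hat z\otimes\im\hat f)$.
\end{proof}

\begin{Cor}
Let $\cat S$ be any locally Schur-finite big tt-category and $\cat P$ a prime of~$\cat S^c$. There is an endofinite object $\kappa\in\cat S$ such that
\[
\cat P=\{\,x\in\cat S^c\mid\Hom(x,\kappa)=0\,\}.
\]
\end{Cor}

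\begin{proof}
Let $F$ be as in Theorem~\ref{thm:main}. By Brown representability, the functor $\Hom_D(F(-),D)$ is represented by an object~$\kappa$. The skew field acts on~$\kappa$, and $\Hom(x,\kappa)$ is finite-dimensional over it for $x$ compact. So $\Hom(x,\kappa)$ has finite length over $\End(\kappa)$.
\end{proof}

\section{Examples and limitations}\label{se:examples}

\begin{Exa}\label{exa:schur}
By Theorem~\ref{thm:rank-local}, Schur-finiteness can be tested on objects which generate $\cat T^c_{\cat P}$ as a thick subcategory. So $\cat T$ is locally Schur-finite if every $\cat T_{\cat P}^c$ is generated by invertible objects. This covers modules over commutative ring spectra, cellular motivic spectra, and quasi-compact and quasi-separated schemes. For a finite group scheme, $a_n$ vanishes on $V\pt n$ as soon as $n>\dim V$.

For a finite group~$G$, every prime of finite $G$-spectra is pulled back from finite spectra along a geometric fixed point functor~\cite{BS}. So $\SH(G)$ is locally Schur-finite by Proposition~\ref{prop:natural}\,(a). The same proposition then applies to modules over a commutative ring $G$-spectrum, since they are generated by the image of~$\SH(G)^c$.
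\end{Exa}

\begin{Exa}\label{exa:classical}
Let $\cat T$ be the derived category of a commutative local ring, or the localization of~$\SH$ at the kernel of~$K(n)$. Let $H$ be homology with coefficients in the residue field, respectively $K(n)_*$. By the K\"unneth formula, the kernel of the induced exact functor on $\cat A\fp$ is a Serre $\otimes$-ideal. It contains no non-zero~$\hat x$.

The unit is simple modulo this kernel, because $H(\unit)$ has dimension one. As $\unit$ generates~$\cat T^c$, every object of the quotient has a finite filtration by suspensions of the unit. Hence the kernel is~$\cat B$, and $\bar x$ has such a filtration with $\dim H(x)$ steps. As in the proof of Proposition~\ref{prop:B}, the object $x$ has the same set~$\Omega$ as a direct sum of that many suspensions of~$\unit$. Thus $\rk(x)=\dim H(x)$.
\end{Exa}

\begin{Exa}
The factor two in Theorem~\ref{thm:residue} is needed. In the stable category of the cyclic group of order three, in characteristic three, there is an exact triangle $\unit\to\Sigma\unit\to\unit\to\Sigma\unit$. The three dimensions in an exact triangle of $\cat F(D,\sigma)^c$ have even sum. So $\dim_DF(\unit)$ is even for every exact~$F$ which preserves compacts.
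\end{Exa}

\begin{Exa}\label{exa:ultra}
Some growth hypothesis is needed in Theorem~\ref{thm:main}. Let $\cat T$ be the ind-completion of a non-principal ultrapower, indexed by~$\bbN$, of the $\infty$-category of perfect complexes over a field~$k$. It is local. The compact object $(k^n)_{n\in\bbN}$ has $\unit^{\oplus m}$ as a direct summand for every~$m$. So every additive functor from $\cat T^c$ to finite-dimensional vector spaces annihilates~$\unit$.
\end{Exa}

\stars

We turn to Theorem~\ref{thm:sharp}. The use of tilting modules for~$\mathrm{SL}_2$, restricted to elementary abelian subgroups, is inspired by~\cite{BEO,CF}.

\begin{Cons}\label{cons:example}
Let $k=\overline{\mathbb F}_p$. For $r\ge1$, let $E_r$ be the group of upper unitriangular matrices in $\mathrm{SL}_2(\mathbb F_{p^r})$, and let $V_r=k^2$ be its natural representation. The Steinberg module $\Sym^{p^r-1}V_r$ is free over~$kE_r$. The module
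\[
N_r=\Sym^{p^{r-1}-1}V_r
\]
is not free, since its dimension is~$p^{r-1}$. By the theory of rank varieties~\cite{Car}, there is a shifted cyclic subgroup $\langle1+u_r\rangle$ of $kE_r$ over which $N_r$ is not free.

Let $G_s=E_1\times\dots\times E_s$ and let $R$ be the colimit of the cochain algebras $C^*(BG_s;k)$. As $G_s$ is a $p$-group, the perfect modules over $C^*(BG_s;k)$ form the tt-category $\mathrm D^{\mathrm b}(kG_s)$. The perfect $R$-modules form the colimit of these categories along inflation.

The complexes which are perfect over the subalgebra $k[u_1+\dots+u_s]$ form a prime of $\mathrm D^{\mathrm b}(kG_s)$, by the tensor product theorem for rank varieties~\cite{Car}. These primes are compatible with inflation. They define a prime~$\cat P$ of perfect $R$-modules such that
\[
\Sym^{p^r-1}V_r\in\cat P\qquad\text{and}\qquad N_r\notin\cat P\qquad\text{for all }r.
\]
Let $\cat T$ be the localization of $R$-modules at~$\cat P$. It satisfies Hypothesis~\ref{hyp:local} by Example~\ref{exa:schur}.
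\end{Cons}

\begin{Lem}\label{lem:tilting}
If $m<p^{r-1}$ then $\rk(V_r\pt m)\ge2^m/(m+1)^2$.
\end{Lem}

\begin{proof}
The module $V_r\pt m$ is the restriction of a sum of indecomposable tilting modules $T(i)$ for~$\mathrm{SL}_2$, with $i\le m$. Put $q=p^{r-1}-1$. By comparing highest weights, $T(q)$ is a summand of $T(i)\otimes T(1)\pt{(q-i)}$. It restricts to~$N_r$. So none of these $T(i)$ lies in~$\cat P$, and each has rank at least one.

It remains to see that $\dim T(i)\le(i+1)^2$. For $i<p-1$ the dimension is $i+1$. Otherwise write $i=p-1+a+pb$ with $0\le a<p$. Then $T(i)$ is the tensor product of $T(p-1+a)$, of dimension at most~$2p$, with the Frobenius twist of~$T(b)$; see~\cite{Don}. By induction its dimension is at most $2p(b+1)^2\le(i+1)^2$.
\end{proof}

\begin{Prop}\label{prop:not-noeth}
For $\cat T$ as in Construction~\ref{cons:example}, the object $\bar\unit$ of~$\bA\fp$ is not noetherian.
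\end{Prop}

\begin{proof}
There is an exact triangle $\unit\to V_r\xrightarrow{f_r}\unit\to\Sigma\unit$. Let $I_r\subseteq\bar\unit$ be the image of~$\bar f_r$. Its $j$-th power $I_r^j$ is the image of $\bar f_r\pt j$. Since $f_r\pt j$ factors through $\Sym^jV_r$, the ideal $I_r$ is nilpotent.

Suppose that $\bar\unit$ is noetherian. Then all the $I_r$ lie in the sum of finitely many of them, which is nilpotent. So there is an~$n\ge1$ with $I_r^n=0$ for all~$r$.

Fix $r$ and drop it from the notation. Put $t_m=\rk(V\pt m)/2^m$, so that $t_0=1$. By Proposition~\ref{prop:B}, the function $\ell$ is defined on~$\bA\fp$. The cone of $V\pt m\otimes f$ is $\Sigma V\pt m$, so Construction~\ref{cons:ell} gives
\[
\ell(\bar V\pt m\otimes\bar\unit/I)=2\rk(V\pt m)-\rk(V\pt{(m+1)})=2^{m+1}(t_m-t_{m+1}).
\]
In particular $t_m\ge t_{m+1}$. Now $I^j/I^{j+1}$ is a quotient of $\bar V\pt j\otimes\bar\unit/I$. We tensor the filtration $\bar\unit\supseteq I\supseteq\dots\supseteq I^n=0$ with the flat object~$\bar V\pt m$, apply~$\ell$ and divide by~$2^{m+1}$. This yields
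\[
t_m\le\sum_{j=0}^{n-1}2^j\,(t_{m+j}-t_{m+j+1})\le2^n\,(t_m-t_{m+n}).
\]
Hence $t_{jn}\le(1-2^{-n})^j$ for all~$j$, and this bound does not depend on~$r$. Taking $r$ large in Lemma~\ref{lem:tilting}, we get
\[
(jn+1)^{-2}\le(1-2^{-n})^j\qquad\text{for all }j.
\]
This is false for large~$j$.
\end{proof}

\begin{Cor}\label{cor:no-functor}
For this $\cat T$ there is no conservative, weakly multiplicative exact functor $F\colon\cat T^c\to\cat F^c$ with $\cat F$ compactly generated and pure-semisimple.
\end{Cor}

\begin{proof}
Suppose that $F$ exists. All objects of~$\cat F$ are pure-injective, and the pure-injectives correspond to the injective $\cat F^c$-modules~\cite{Kra00}. So coproducts of injective $\cat F^c$-modules are injective. This means that finitely presented $\cat F^c$-modules are noetherian.

The functor $F$ induces an exact functor from $\cat A\fp$ to these modules. Its kernel is $\cat B'=\{\,\im\hat f\mid F(f)=0\,\}$. Every object of $\cat A\fp/\cat B'$ is therefore noetherian. The Serre subcategory $\cat B'$ is a $\otimes$-ideal because $F$ is weakly multiplicative, and it contains no non-zero~$\hat x$ because $F$ is conservative. So it lies in the unique $\cat T^c$-maximal ideal~$\cat B$. Then $\bA\fp$ is a Serre quotient of $\cat A\fp/\cat B'$, and its objects are noetherian. This contradicts Proposition~\ref{prop:not-noeth}.
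\end{proof}

\appendix

\section{Generalities on length categories}\label{app}

Schofield proved that a Sylvester rank function with bounded denominators, on an algebra over a field, comes from a homomorphism to a simple artinian ring~\cite[Theorem~7.12]{Sch}. We need a version with infinitely many objects and a suspension. We give a direct proof by tilting.

\begin{Prop}\label{prop:schofield}
Let $\cat L$ be an essentially small abelian category, linear over a prime field~$k$. Let $\ell\colon\cat L\to\bbN$ be additive on short exact sequences and positive on non-zero objects. Let $\Sigma$ be a self-equivalence of~$\cat L$ which preserves~$\ell$. Then there are a skew field $D\supseteq k$, an automorphism $\sigma$ of~$D$ and an exact functor $\Phi$ from $\cat L$ to finite-dimensional $D$-vector spaces such that
\[
\dim_D\Phi(M)=\ell(M)\qquad\text{and}\qquad\Phi\circ\Sigma\cong\sigma^*\circ\Phi.
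\]
\end{Prop}

\begin{proof}
All objects of~$\cat L$ have finite length. The Freyd--Mitchell theorem provides a faithful exact functor $G_0$ from $\cat L$ to abelian groups, hence to $k$-vector spaces. Put $G=\bigoplus_{i\in\bbZ}G_0\circ\Sigma^i$. This functor is exact and $G\circ\Sigma\cong G$. Moreover $G(M)$ is infinite-dimensional for $M\ne0$.

Let $\cat E$ be the category of pairs $(M,U)$, where $M\in\cat L$ and $U$ is a finite-dimensional $k$-vector space equipped with a linear map $U\to G(M)$. It is an abelian length category, with kernels and cokernels computed componentwise. It carries the additive function
\[
\theta(M,U)=\ell(M)-\dim_kU.
\]
Let $\cat X$ consist of the objects whose non-zero quotients all have $\theta<0$. Let $\cat Y$ consist of the objects whose subobjects all have $\theta\ge0$. Then $(\cat X,\cat Y)$ is a torsion pair. Indeed $\Hom(\cat X,\cat Y)=0$. Given $E\in\cat E$, choose a subobject~$E'$ which minimizes~$\theta$ and is minimal with this property. Then $E'\in\cat X$ and $E/E'\in\cat Y$.

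By~\cite{HRS}, the complexes $C\in\mathrm D^{\mathrm b}(\cat E)$ with $\mathrm H^0C\in\cat Y$, with $\mathrm H^1C\in\cat X$ and with no other cohomology form the heart $\cat H$ of a t-structure. The function $\theta(C)=\theta(\mathrm H^0C)-\theta(\mathrm H^1C)$ is additive on~$\cat H$, with values in~$\bbN$. Let $\bar{\cat H}$ be the quotient of~$\cat H$ by the Serre subcategory on which it vanishes. The object
\[
o=(0,k)[-1]
\]
lies in~$\cat H$ and has $\theta(o)=1$. So it is simple in~$\bar{\cat H}$, and $D=\End_{\bar{\cat H}}(o)$ is a skew field.

Each $(M,0)$ lies in~$\cat Y$. Hence $M\mapsto(M,0)$ is an exact functor $\cat L\to\cat H$. We claim that $(M,0)\simeq o^{\oplus\ell(M)}$ in~$\bar{\cat H}$.

First we find a subspace $U\subseteq G(M)$ of dimension $\ell(M)$ with $(M,U)\in\cat Y$. If $M$ is simple, any subspace of that dimension will do, because the non-zero subobjects of $(M,U)$ are the $(M,U')$ with $U'\subseteq U$. For an extension $0\to M'\to M\to M''\to0$, take the sum of the subspace chosen for~$M'$ and a lift of the one chosen for~$M''$. This works because $\cat Y$ is closed under extensions. Induction on the length gives $U$ in general.

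The exact sequence $0\to(M,0)\to(M,U)\to(0,U)\to0$ in~$\cat E$ now rotates to an exact sequence in~$\cat H$,
\[
0\to(0,U)[-1]\to(M,0)\to(M,U)\to0.
\]
Its first term is $o^{\oplus\ell(M)}$ and its last term has $\theta=0$. This proves the claim.

We have obtained an exact functor $\Phi$ from $\cat L$ to the finite direct sums of copies of~$o$, that is, to finite-dimensional $D$-vector spaces, with $\dim_D\Phi(M)=\ell(M)$. Finally, the isomorphism $G\circ\Sigma\cong G$ makes $(M,U)\mapsto(\Sigma M,U)$ a self-equivalence of~$\cat E$ which preserves~$\theta$. It induces a self-equivalence of~$\bar{\cat H}$ which fixes~$o$. Its effect on $\End(o)$ provides the automorphism~$\sigma$.
\end{proof}

\end{document}
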